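# A Short Construction of the 𝒫(φ)₂ Model on the de Sitter Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barata, Jäkel and Mund [BJM] realised the $\mathscr P(\varphi)_2$ model on two-dimensional de Sitter space in the Fock space of the free field. We give a short proof of their theorem. For every $\mu>0$ and every real polynomial bounded from below, we show that

- *i.)* the sum of the free boost generator and the interaction is essentially self-adjoint;
- *ii.)* its closure and the free rotations generate a unitary representation of $SO_0(1,2)$;
- *iii.)* finite speed of light, the Haag–Kastler axioms and the time-slice axiom hold;
- *iv.)* exactly one invariant normal state satisfies the geodesic KMS condition;
- *v.)* the interacting field solves the non-linear Klein–Gordon equation.

The proof needs no integrability theorem for Lie algebra representations, no reconstruction theorem for KMS states, and no perturbation theory of modular automorphisms.

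## List of Symbols

| Symbol | Meaning | Section |
|---|---|---|
| $R_0,\ R_1,\ \Lambda$ | rotations and boosts | 1.1 |
| $\operatorname{sh}(N)$ | points of $S^1$ causally related to $N$ | 1.2 |
| $\omega,\ \ell$ | Dirichlet-to-Neumann map, one-particle boost generator | 2.1 |
| $\mathcal R(I),\ \mathcal U(I)$ | time-zero algebras | 2.2 |
| $\mathcal F$ | field polynomials in the upper hemisphere | 3.1 |
| $T,\ \Omega$ | Osterwalder–Schrader map, interacting vacuum | 3.2 |

## Preface

The model goes back to Figari, Høegh-Krohn and Nappi [FHN], who constructed it in a wedge. The global theory is due to Barata, Jäkel and Mund [BJM]; see also the expanded version [BJM2] and the papers [JM1, JM2]. Their results on the symmetry, the vacuum and the dynamics of the interacting model are collected in Theorem 4.1 below.

Their proof combines four general theories:

- Local symmetric semigroups [F, KL2] define the boosts on an auxiliary Hilbert space.
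- Virtual representations [FOS] give the group law.
- The Klein–Landau theory [KL1] gives the modular objects.
- Unbounded perturbation theory of KMS states [DJP, GeJ] identifies the generator on Fock space.

The integrability theorem of [FOS] has been extended by Jorgensen [J] and simplified by Merigon, Neeb and Ólafsson [MNO]. The proof in [MNO] still rests on a separate integrability criterion for Lie algebra representations.

We replace these theories by three direct arguments.

1. An infinitesimal tilt of the hemisphere produces the time-zero interaction as a boundary term. This exhibits the generator on Fock space, together with a dense set of analytic vectors (Section 4.2).
2. By the Cartan decomposition, the group law is a single identity about hyperbolic triangles. Scaling two sides by a complex number turns it into an identity about spherical triangles, which holds by Euclidean invariance (Section 4.3).
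3. The Tomita relation is immediate for functions of the time-zero field, and locality makes it multiplicative. The KMS condition and wedge duality follow together (Section 4.5).

Several ideas are borrowed. Lemma 4.2 is Fröhlich's criterion [F]; its relation to analytic vectors is noted in [MNO], and we prove it by Bernstein's classical argument with Taylor's formula. Analytic continuation of a group law goes back to Lüscher and Mack [LM] and to [FOS]. The Markov property is due to Nelson and, on manifolds, to Dimock [D]. The role of the Dirichlet-to-Neumann map is well known; see [Li]. Section 4.4 is the Trotter argument of Segal and of Glimm and Jaffe, used in the same way in [BJM]. The passage from the modular objects to duality follows Bisognano and Wichmann [BW], and Lemma 4.5 follows Borchers and Buchholz [BB].

We take for granted the basic theory of Gaussian fields, Fock space and linear second order equations. Like [BJM], we quote Nelson's estimate (3.3). The other theorems we quote are these:

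- A closed symmetric operator with a dense set of analytic vectors is self-adjoint [RS, Theorem X.39].
- Trotter's formula holds for two self-adjoint operators whose sum is essentially self-adjoint on the intersection of their domains [RS, Theorem VIII.31].
- The modular objects of a von Neumann algebra $\mathcal M$ with a cyclic and separating vector satisfy $J\mathcal MJ=\mathcal M'$, and the vector state is KMS for the modular group. On a factor it is the only normal KMS state [BR, Theorem 2.5.14 and Proposition 5.3.29].

## Chapter 1. De Sitter Space and the Euclidean Sphere

### 1.1 The symmetry groups

Let $dS\doteq\{x_0^2-x_1^2-x_2^2=-1\}$ and $S^2\doteq\{x_0^2+x_1^2+x_2^2=1\}$. A general radius $r$ is recovered by replacing $\mu$ with $\mu r$ and $\mathscr P$ with $r^2\mathscr P$.

Both surfaces contain the circle $S^1$ of points $x(\psi)\doteq(0,\sin\psi,\cos\psi)$. We write $c\doteq\cos\psi$. The open hemispheres $\pm x_0>0$ are denoted by $S_\pm$, the open half-circles $\pm x_2>0$ by $I_\pm$, and the reflection $x_2\mapsto-x_2$ by $P_1$. Set

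$$
R_0(\alpha)\doteq\begin{pmatrix}1&0&0\\0&\cos\alpha&-\sin\alpha\\0&\sin\alpha&\cos\alpha\end{pmatrix},\qquad
\Lambda(t)\doteq\begin{pmatrix}\cosh t&0&\sinh t\\0&1&0\\ \sinh t&0&\cosh t\end{pmatrix},
$$

and $I_\alpha\doteq R_0(\alpha)I_+$. The matrix $D\doteq\operatorname{diag}(i,1,1)$ commutes with $R_0(\alpha)$, and

$$R_1(\theta)\doteq D^{-1}\Lambda(i\theta)D \tag{1.1}$$

is a rotation about the $x_1$-axis. It is the flow of $X\doteq x_2\partial_0-x_0\partial_2$. The half-circles $R_1(\theta)I_+$, $0<\theta<\pi$, sweep out $S_+$. In the coordinates $R_1(\theta)x(\psi)$, the area element is $c\,d\theta\,d\psi$ and $\Delta=c^{-2}(\partial_\theta^2+(c\partial_\psi)^2)$.

Every $g\in SO_0(1,2)$ has a *Cartan decomposition*

$$g=R_0(\beta)\Lambda(u)R_0(\gamma). \tag{1.2}$$

Take the angles modulo $2\pi$. For $u\ne0$ the decomposition is unique up to $(\beta,u,\gamma)\mapsto(\beta+\pi,-u,\gamma+\pi)$. For $u=0$ the sum $\beta+\gamma$ is unique.

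### 1.2 The causal structure

The *shadow* $\operatorname{sh}(N)$ of $N\subset dS$ is the set of points of $S^1$ that are causally related to some point of $N$. For an open interval $I$ of length $|I|\le\pi$, set

$$\mathcal O_I\doteq\{x\in dS\mid \operatorname{sh}(\{x\})\subset I\}.$$

The regions $g\mathcal O_I$, $g\in SO_0(1,2)$, are the *double cones* if $|I|<\pi$ and the *wedges* if $|I|=\pi$.

The points $\Lambda(t)x(\psi)$ and $x(\psi')$ are causally related iff

$$\sin\psi\sin\psi'+\cosh t\,\cos\psi\cos\psi'\ge1 .$$

Substitute $\sin\psi=\tanh\chi$. The condition says that either $x(\psi)=x(\psi')$, or both points lie in the same half-circle $I_\pm$ and $|\chi-\chi'|\le|t|$. Hence, for any open interval $I$ (we allow $I=S^1$), the set $I(t)\doteq\operatorname{sh}(\Lambda(t)I)$ is an open interval lying within arc distance $|t|$ of $I$. Moreover,

$$I(-t)=I(t),\qquad (I(s))(t)\subset I(|s|+|t|). \tag{1.3}$$

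## Chapter 2. Free Quantum Fields

### 2.1 The one-particle Hilbert space

For $h\in C^\infty(S^1)$, let $\tilde h$ be the continuous function on $S^2$ that equals $h$ on $S^1$ and solves $(-\Delta+\mu^2)\tilde h=0$ on $S_\pm$. With $\vartheta$ the latitude, define

$$\omega h\doteq-\partial_\vartheta\tilde h\,\big|_{\vartheta=0+}.$$

Green's formula gives $\int\bar h\,\omega h=\int_{S_+}(|\nabla\tilde h|^2+\mu^2|\tilde h|^2)$. By symmetry and the trace theorem, $\omega$ is an even, positive Fourier multiplier with symbol comparable to $1+|k|$. The one-particle space $\mathfrak h$ is $H^{-1/2}(S^1)$ with the scalar product $\int\bar h\,(2\omega)^{-1}h'$.

**Lemma 2.1.** *On $S_+$ one has $X\tilde h=-\widetilde{c\,\omega h}$. Moreover,*

$$\omega\,c\,\omega=-\partial_\psi\,c\,\partial_\psi+\mu^2c. \tag{2.1}$$

*Proof.* In latitude and longitude, $X=\cos\psi\,\partial_\vartheta+\tan\vartheta\sin\psi\,\partial_\psi$. Since $X$ commutes with $\Delta$, the function $X\tilde h$ is the solution with boundary value $-c\,\omega h$. Taking its normal derivative at $\vartheta=0$ gives

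$$\omega c\omega h=c\,\partial_\vartheta^2\tilde h+\sin\psi\;h'=c(\mu^2h-h'')-c'h'. \qquad\square$$

Set $\ell\doteq\omega c$ and $\mathfrak h(I)\doteq\{p+i\omega q\mid p,q\in C_c^\infty(I,\mathbb R)\}$.

**Lemma 2.2.** *The operator $\ell$ is essentially self-adjoint on $C^\infty(S^1)\subset\mathfrak h$, and $e^{it\ell}\mathfrak h(I)\subset\mathfrak h(I(t))$.*

*Proof.* Let $v$ be the smooth solution of $(\square_{dS}+\mu^2)v=0$ with value $q$ and normal derivative $p$ on $S^1$. Let $(q_t,p_t)$ be the Cauchy data of $v\circ\Lambda(t)$. If $p,q\in C_c^\infty(I)$, causal propagation shows that $p_t,q_t\in C_c^\infty(I(t))$.

In global coordinates with $x_0=\sinh\tau$, the boost is the flow of $\cos\psi\,\partial_\tau-\tanh\tau\sin\psi\,\partial_\psi$. At $\tau=0$ the equation reads $\partial_\tau^2v=\partial_\psi^2v-\mu^2v$. Therefore

$$\dot q_t=c\,p_t,\qquad \dot p_t=(cq_t')'-\mu^2cq_t=-\omega c\omega\,q_t .$$

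Thus $h_t\doteq p_t+i\omega q_t$ solves $\dot h_t=i\ell h_t$. Since $\ell$ is symmetric, smooth solutions of this equation have constant norm and are unique. So $h_0\mapsto h_t$ extends to a unitary group. It preserves $C^\infty(S^1)$, which is therefore a core for its generator [RS, Theorem VIII.10]. $\square$

### 2.2 Local von Neumann algebras

Let $\mathcal H\doteq\Gamma(\mathfrak h)$ be the Fock space, with vacuum $\Omega_\circ$ and Weyl operators $W(h)\doteq e^{i(a^*(h)+a(h))}$. The time-zero field and momentum are given by $W(p+i\omega q)=e^{i(\varphi(p)+\pi(q))}$. Set

$$\mathcal R(I)\doteq\{W(h)\mid h\in\mathfrak h(I)\}'',\qquad \mathcal U(I)\doteq\{W(p)\mid p\in C_c^\infty(I,\mathbb R)\}''.$$

Algebras of disjoint intervals commute. By a partition of unity, $\mathcal R(I)$ is generated by the algebras of any open cover of $I$ by subintervals. Also $\mathcal R(S^1)=\mathcal B(\mathcal H)$.

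No non-zero element of $H^{-1/2}(S^1)$ has finite support. Hence $C_c^\infty(I_+\cup I_-)$ is dense in $H^{\pm1/2}(S^1)$, and

$$\mathcal R(I_+)\vee\mathcal R(I_-)=\mathcal B(\mathcal H),\qquad\mathcal U(I_+)\vee\mathcal U(I_-)=\mathcal U(S^1). \tag{2.2}$$

Let $L_\circ\doteq d\Gamma(\ell)$. Let $U_\alpha$ and $J$ be the second quantisations of $h\mapsto h\circ R_0(-\alpha)$ and $h\mapsto\overline{h\circ P_1}$. Then $J\mathcal R(I_+)J=\mathcal R(I_-)$.

**Remark 2.3.** As a quadratic form on smooth finite-particle vectors, $L_\circ=\frac12\int c\,{:}\pi^2+(\omega\varphi)^2{:}\,d\psi$. By (2.1),

$$L_\circ=\tfrac12\int_{S^1}\cos\psi\;{:}\pi^2+(\partial_\psi\varphi)^2+\mu^2\varphi^2{:}\;d\psi .$$

So the operator $L$ of Theorem 4.1 is the interacting energy density integrated against the boost Killing field.

## Chapter 3. Euclidean Quantum Fields

### 3.1 The Gaussian measure

Let $\Phi$ be the Gaussian field on $S^2$ with covariance $C\doteq(-\Delta+\mu^2)^{-1}$. It is indexed by $H^{-1}(S^2)$, with scalar product $\int\bar f\,Cf'$. The expectation $\mathbb E$ and the spaces $L^p$ refer to the Gaussian measure unless another one is named.

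The group $O(3)$ acts by $g\Phi(f)=\Phi(f\circ g^{-1})$, strongly continuously on $L^p$ for $p<\infty$. We write $\Theta$ for the action of $x_0\mapsto-x_0$.

Let $e_\pm$ and $e_0$ be the orthogonal projections onto the distributions supported in $\overline{S_\pm}$ and in $S^1$. Let $\Sigma_\pm,\Sigma_0$ be the corresponding $\sigma$-algebras. Their conditional expectations are $E_\pm=\Gamma(e_\pm)$ and $E_0=\Gamma(e_0)$.

Let $\mathcal F$ be the algebra of polynomials in the $\Phi(f)$ with $f\in C_c^\infty(S_+)$. As $C_c^\infty(S_\pm)$ is dense in the range of $e_\pm$, the algebra $\mathcal F$ is dense in $L^p(\Sigma_+)$ for $p<\infty$. Extend $X\Phi(f)\doteq\Phi(Xf)$ to a derivation of $\mathcal F$. For $F\in\mathcal F$,

$$\tfrac{d}{d\theta}R_1(\theta)F=-R_1(\theta)XF$$

in every $L^p$, $p<\infty$, and $R_1(\theta)F\in\mathcal F$ for small $|\theta|$.

The jump of the normal derivative of $\tilde h$ across $S^1$ gives $\tilde h=C(\delta\otimes2\omega h)$. So $h\mapsto\delta\otimes h$ embeds $\mathfrak h$ isometrically in $H^{-1}(S^2)$.

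**Lemma 3.1.** *This embedding identifies $\mathcal H$ with $L^2(\Sigma_0)$ and $\varphi(h)$ with $\Phi(\delta\otimes h)$. Moreover,*

$$\mathbb E\big[\overline{\Theta G}\,F\big]=\langle E_0G,E_0F\rangle\qquad(F,G\in L^2(\Sigma_+)), \tag{3.1}$$

$$L_\circ E_0F=E_0XF\qquad(F\in\mathcal F). \tag{3.2}$$

*Proof.* For $f\in C_c^\infty(S_+)$ set $f^\flat\doteq2\omega(Cf|_{S^1})\in C^\infty(S^1)$, so that $\int f\tilde h=\int f^\flat h$ for all $h$. If $f'\in C_c^\infty(S_-)$, then $Cf'$ agrees on $S_+$ with $\tilde h$ for $h=Cf'|_{S^1}$. Hence $f-\delta\otimes f^\flat$ is orthogonal to all such $f'$, that is,

$$e_-f=\delta\otimes f^\flat .$$

It follows that $e_-e_+=e_0$ and that the range of $e_0$ is $\delta\otimes\mathfrak h$. Thus $E_-E_+=E_0$ and $\Theta$ is trivial on $L^2(\Sigma_0)$. This gives (3.1).

By Lemma 2.1,

$$\int(Xf)\tilde h=-\int fX\tilde h=\int f^\flat c\,\omega h ,$$

so $(Xf)^\flat=\ell f^\flat$. Applying this to Wick monomials gives (3.2). $\square$

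### 3.2 The interaction

Let $\rho$ be a measure with bounded density on $S^2$ or on a great circle. The kernel of $C$ has a logarithmic singularity, so the Wick power ${:}\Phi^n{:}(\rho)$ exists and lies in every $L^p$, $p<\infty$. It is the element of the $n$-th Wiener chaos whose pairing with ${:}\Phi(f)^n{:}$ is $n!\int(Cf)^n\,d\rho$.

Fix a real polynomial $\mathscr P$ that is bounded from below, and set

$$V(B)\doteq\int_B{:}\mathscr P(\Phi){:}\ ,\qquad V_0(h)\doteq\int_{S^1}h\,{:}\mathscr P(\varphi){:}\ ,\qquad V_+\doteq V_0(c\,1_{I_+}).$$

If $h$ vanishes almost everywhere outside an open interval $I$, mollifying along $S^1$ shows that $V_0(h)$ is affiliated with $\mathcal U(I)$. *Nelson's estimate* states that

$$\sup_{B\subset S^2\ \text{Borel}}\ \mathbb E\,e^{-pV(B)}<\infty\qquad(0<p<\infty). \tag{3.3}$$

See [N] and [S, Chapter V], and [AFG] or [Li, Section 3] for compact surfaces.

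Put $V_+(\theta)\doteq R_1(\theta)V_+$. By Fubini's theorem, $\int_a^bV_+(\theta)\,d\theta=V(B)$, where $B$ is the lune between the angles $a\le b\le a+2\pi$. By (3.3) and the inequality

$$|e^{-x}-e^{-y}+(x-y)e^{-y}|\le(x-y)^2(e^{-x}+e^{-y}),$$

the map $(a,b)\mapsto\exp(-\int_a^bV_+(\theta)\,d\theta)$ is $C^1$ in every $L^p$, $p<\infty$, and obeys the chain rule. We abbreviate

$$w_a\doteq\exp\Big(-\int_0^aV_+(\theta)\,d\theta\Big).$$

For $0\le a\le\pi$, both $V_+(a)$ and $w_a$ are $\Sigma_+$-measurable. Since $R_1(\pi)=P_1$ on $S^1$,

$$V_+(\pi)=JV_+J,\qquad V_+-V_+(\pi)=V_0(c). \tag{3.4}$$

Let $Z\doteq\mathbb E\,e^{-V(S^2)}$. Let $\mu_V$ be the $O(3)$-invariant probability measure with density $Z^{-1}e^{-V(S^2)}$. For $F,G\in L^2(\mu_V)$ set $(G,F)\doteq\int\overline{\Theta G}\,F\,d\mu_V$. As $\Theta R_1(\theta)=R_1(-\theta)\Theta$,

$$(R_1(\theta)G,F)=(G,R_1(\theta)F). \tag{3.5}$$

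For $F\in L^4(\Sigma_+)$ define

$$TF\doteq Z^{-1/2}E_0(Fw_\pi),\qquad\Omega\doteq T1 .$$

Since $e^{-V(S^2)}=w_\pi\,\Theta w_\pi$, equation (3.1) gives

$$\langle TG,TF\rangle=(G,F). \tag{3.6}$$

So $T$ extends to a contraction on $L^2(\Sigma_+,\mu_V)$. It satisfies $TR_0(\alpha)=U_\alpha T$. The unit vector $\Omega$ is a strictly positive function, fixed by $U_\alpha$ and by $J$.

**Lemma 3.2.** *For $0\le a\le\pi$, the space $E_0(\mathcal Fw_a)$ is dense in $\mathcal H$.*

*Proof.* If $\Psi\in\mathcal H$ is orthogonal to it, then $\overline\Psi w_a\in L^{4/3}(\Sigma_+)$ annihilates $\mathcal F$ and therefore vanishes. But $w_a>0$ almost everywhere. $\square$

By (3.6) and Lemma 3.2, the Osterwalder–Schrader Hilbert space of $\mu_V$ is the Fock space $\mathcal H$, and $T$ is the quotient map.

## Chapter 4. Interacting Quantum Fields

### 4.1 The 𝒫(φ)₂ model on the de Sitter space

**Theorem 4.1** (Barata, Jäkel and Mund). *Let $\mu>0$, and let $\mathscr P$ be a real polynomial bounded from below.*

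*i.) The operator $L_\circ+V_0(c)$ is essentially self-adjoint on $\mathscr D(L_\circ)\cap\mathscr D(V_0(c))$. Let $L$ be its closure. If $F\in L^2(\mu_V)$, and $R_1(\theta)F$ is $\Sigma_+$-measurable for all $\theta$ in an interval containing $0$, then on this interval*

$$e^{-\theta L}\,TF=T\,R_1(\theta)F. \tag{4.1}$$

*ii.) The closure $H$ of $L_\circ+V_+$ is self-adjoint, and*

$$L=\overline{H-JV_+J},\qquad\Omega=e^{-\pi H}\Omega_\circ\big/\|e^{-\pi H}\Omega_\circ\| .$$

*iii.) There is a strongly continuous unitary representation $U$ of $SO_0(1,2)$ on $\mathcal H$ with $U(R_0(\alpha))=U_\alpha$ and $U(\Lambda(t))=e^{itL}$. It leaves $\Omega$ invariant.*

*iv.) For every $g\in SO_0(1,2)$ and every open interval $I$,*

$$U(g)\mathcal R(I)U(g)^*\subset\mathcal R(\operatorname{sh}(gI)). \tag{4.2}$$

*The algebras $\mathscr A(g\mathcal O_I)\doteq U(g)\mathcal R(I)U(g)^*$ are well defined. They satisfy isotony, covariance, locality, and the time-slice axiom for the Cauchy surfaces $gS^1$. For regions based on $S^1$ they are the algebras of the free field.*

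*v.) The vector $\Omega$ is cyclic and separating for $\mathcal R(I_+)$, with modular operator $e^{-2\pi L}$ and modular conjugation $J$. Moreover, $\mathcal R(I_+)'=\mathcal R(I_-)$. By covariance, $\Omega$ defines a KMS state at inverse temperature $2\pi$ for the boosts of every wedge.*

*vi.) No other rotation invariant normal state on $\mathcal B(\mathcal H)$ has this geodesic KMS property.*

*vii.) For real $h\in C_c^\infty(I_+)$, let $\Phi_{\rm int}(t,h)$ and ${:}\mathscr P'(\Phi_{\rm int}){:}(t,h)$ be the conjugates of $\varphi(h)$ and ${:}\mathscr P'(\varphi){:}(h)$ by $e^{itL}$. In the coordinates $\Lambda(t)x(\psi)$ of the wedge, and after smearing in $\psi$,*

$$(\square_{dS}+\mu^2)\Phi_{\rm int}=-{:}\mathscr P'(\Phi_{\rm int}){:}$$

*holds on the dense domain $\mathcal R(I_-)\Omega$. Conjugation by $U(g)$ carries this equation to every wedge.*

Equation (4.1) shows that $L$ is the boost generator which [BJM] define through a local symmetric semigroup.

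### 4.2 The generator of the boosts

**Lemma 4.2** (Fröhlich [F]). *Let $A$ be a closed symmetric operator.*

*a.) If $\xi$ is a $C^1$-curve in $\mathscr D(A)$, defined on a neighbourhood of $0$, and $\xi'=-A\xi$, then $\xi(0)$ is an analytic vector for $A$.*

*b.) Let $A$ be self-adjoint, and let $\xi$ be a continuous curve on an interval containing $0$. If $\frac d{d\theta}\langle\eta,\xi\rangle=-\langle A\eta,\xi\rangle$ for all $\eta$ in a core, then $\xi(0)\in\mathscr D(e^{-\theta A})$ and $\xi(\theta)=e^{-\theta A}\xi(0)$.*

*Proof.* *a.)* First let $\xi$ be smooth. As $A$ is closed, $\xi^{(n)}=(-A)^n\xi$. The $2n$-th derivative of $\|\xi\|^2$ is therefore $4^n\|A^n\xi\|^2\ge0$. In the Taylor expansion of $\|\xi(\varepsilon)\|^2+\|\xi(-\varepsilon)\|^2$ the odd terms cancel, while the even terms and the remainders of even order are non-negative. Keep one term and use $(2n)!\le4^nn!^2$. This gives

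$$\|A^n\xi(0)\|\le n!\,\varepsilon^{-n}\max_\pm\|\xi(\pm\varepsilon)\| .$$

In general, mollifying in $\theta$ gives smooth solutions which converge locally uniformly to $\xi$. Apply the bound to their differences. As $A$ is closed, $\xi(0)$ lies in $\mathscr D(A^n)$ and obeys the same bound.

*b.)* The integrated form of the equation extends to all $\eta\in\mathscr D(A)$. With $\Pi_N\doteq1_{[-N,N]}(A)$, the curve $\Pi_N\xi$ then solves a linear equation with the bounded coefficient $A\Pi_N$. So $\Pi_N\xi(\theta)=e^{-\theta A}\Pi_N\xi(0)$. Let $N\to\infty$. $\square$

**Lemma 4.3.** *For $F\in\mathcal F$ and $0\le a\le\pi$, the vector $E_0(Fw_a)$ lies in the domains of $L_\circ$, $V_+$ and $JV_+J$, and*

$$(L_\circ+V_+)E_0(Fw_a)=E_0\big((XF+V_+(a)F)\,w_a\big). \tag{4.3}$$

*Proof.* Apply Lemma 4.2 a.) to the closure of $L_\circ|_{E_0\mathcal F}$ and the curves $E_0R_1(\theta)G$, $G\in\mathcal F$, using (3.2). By Lemma 3.2 this closure has a dense set of analytic vectors. So $E_0\mathcal F$ is a core for $L_\circ$.

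A rotation moves both edges of the lune. Hence

$$Y\doteq\tfrac d{d\theta}\Big|_{\theta=0}R_1(\theta)(Fw_a)=\big(-XF+V_+F-V_+(a)F\big)w_a ,$$

and $Y$ belongs to $L^2(\Sigma_+)$. For $G\in\mathcal F$, invariance of the Gaussian measure gives

$$\mathbb E\big[\overline{\Theta G}\;R_1(\theta)(Fw_a)\big]=\mathbb E\big[\overline{\Theta R_1(\theta)G}\;Fw_a\big].$$

Differentiate at $\theta=0$, and then use (3.1) and (3.2):

$$\langle E_0G,E_0Y\rangle=-\langle L_\circ E_0G,E_0(Fw_a)\rangle .$$

Thus $E_0(Fw_a)\in\mathscr D(L_\circ)$, and $L_\circ E_0(Fw_a)=-E_0Y$. This vector lies in $L^4$, hence in the domains of $V_+$ and $JV_+J$. Since $V_+$ is $\Sigma_0$-measurable, (4.3) follows. $\square$

*Proof of i.)* Take $a=\pi$. Then $V_+(a)$ is $\Sigma_0$-measurable as well, and by (3.4) equation (4.3) becomes

$$(L_\circ+V_0(c))\,TF=T\,XF\qquad(F\in\mathcal F).$$

Apply Lemma 4.2 a.) to the curves $TR_1(\theta)F$. The dense invariant domain $T\mathcal F$ consists of analytic vectors. So $L_\circ+V_0(c)$ is essentially self-adjoint there, and hence on $\mathscr D(L_\circ)\cap\mathscr D(V_0(c))$. Taking $F=1$ gives $L\Omega=0$.

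Now let $F$ be as in (4.1), and let $G\in\mathcal F$. By (3.5) and (3.6),

$$\tfrac d{d\theta}\langle TG,TR_1(\theta)F\rangle=\tfrac d{d\theta}(R_1(\theta)G,F)=-(XG,R_1(\theta)F)=-\langle LTG,TR_1(\theta)F\rangle .$$

Lemma 4.2 b.) gives (4.1). $\square$

*Proof of ii.)* By (4.3), the curves $\xi(\theta)=E_0\big((R_1(\theta)F)\,w_{a+\theta}\big)$, $F\in\mathcal F$, solve $\xi'=-H\xi$. With $a=\pi/2$, Lemmas 3.2 and 4.2 a.) show that $H$ is self-adjoint. With $a=0$ and $F=1$, Lemma 4.2 b.) gives

$$e^{-\pi H}\Omega_\circ=E_0w_\pi=Z^{1/2}\,\Omega .$$

Finally, $H-JV_+J$ is a symmetric extension of $L|_{T\mathcal F}$, so its closure is $L$. $\square$

Both $R_0(\pi)$ and $P_1$ change the sign of $c$. Consequently,

$$U_\pi LU_\pi=-L,\qquad JLJ=-L. \tag{4.4}$$

### 4.3 A unitary representation of the Lorentz group

*Proof of iii.)* For $g$ as in (1.2), define

$$U(g)\doteq U_\beta\,e^{iuL}\,U_\gamma .$$

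By (4.4) this does not depend on the decomposition. The operators $U(g)$ fix $\Omega$. They depend strongly continuously on $g$, because the Cartan parameters of a convergent sequence have convergent subsequences. Rotations on either side of $g$ factor out of $U(g)$. So the group law reduces to

$$e^{isL}\,U_\alpha\,e^{itL}=U\big(\Lambda(s)R_0(\alpha)\Lambda(t)\big). \tag{4.5}$$

For $t=0$ or $\sin\alpha=0$ this follows from the definition and (4.4). We exclude these cases and set

$$g(z)\doteq\Lambda(zs)R_0(\alpha)\Lambda(zt).$$

*The Cartan parameters of $g(z)$ are analytic.* The two spatial components of $g(z)(1,0,0)^{\mathsf T}$ are $-zy_1(z)$ and $zy_2(z)$, where

$$zy_1=\sin\alpha\,\sinh zt,\qquad zy_2=\sinh zs\,\cosh zt+\cos\alpha\,\cosh zs\,\sinh zt .$$

The functions $y_1,y_2$ are entire, even, and real on $\mathbb R$, and $y_1$ has no real zero. On $\mathbb R$ we may therefore write $y_2+iy_1=\varrho\,e^{i\beta}$, with $\varrho>0$ and $\beta$ real-analytic and even. The function $u(z)\doteq\operatorname{arsinh}(z\varrho(z))$ is real-analytic and odd.

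By construction, $\Lambda(-u)R_0(-\beta)g(z)$ fixes $(1,0,0)^{\mathsf T}$. It therefore equals $R_0(\gamma(z))$ for a real-analytic function $\gamma$. This function is even, because $g(-z)=R_0(\pi)g(z)R_0(\pi)$.

The identity $g=R_0(\beta)\Lambda(u)R_0(\gamma)$ extends holomorphically to a neighbourhood of $\mathbb R$. Put $z=i\tau$, with $\tau$ real and small. By parity, $\beta$ and $\gamma$ are real and $u=i\upsilon$ is imaginary. Conjugation by $D$, see (1.1), gives an identity in $SO(3)$:

$$R_1(\tau s)R_0(\alpha)R_1(\tau t)=R_0(\beta)R_1(\upsilon)R_0(\gamma). \tag{4.6}$$

*Continuation of matrix elements.* Let $G,F\in\mathcal F$ be eigenvectors of the rotations $R_0(\cdot)$, with integer weights $j$ and $k$. Expanding the test functions in Fourier series in the longitude shows that the images of such eigenvectors under $T$ are total in $\mathcal H$. Since $TG$ and $TF$ are analytic vectors, the functions

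$$m_1(z)\doteq\big\langle e^{-i\bar zsL}TG,\;U_\alpha e^{iztL}TF\big\rangle,\qquad m_2(z)\doteq e^{ij\beta(z)+ik\gamma(z)}\big\langle TG,\;e^{iu(z)L}TF\big\rangle$$

are holomorphic on a connected neighbourhood of $\mathbb R$. For small real $\tau$, equations (4.1), (3.6), (3.5) and (4.6) give

$$m_1(i\tau)=\big(R_1(\tau s)G,\;R_0(\alpha)R_1(\tau t)F\big)=\big(G,\;R_0(\beta)R_1(\upsilon)R_0(\gamma)F\big)=m_2(i\tau).$$

By the identity theorem, $m_1(1)=m_2(1)$. This proves (4.5). $\square$

**Remark 4.4.** For $\mathscr P=0$ the representation restricts to $\mathfrak h$. The restriction is irreducible, since the ladder operators $\omega e^{\pm i\psi}$ annihilate none of the vectors $e^{ik\psi}$. In terms of the symbol of $\omega$, equation (2.1) reads $\omega_k\omega_{k+1}=k(k+1)+\mu^2$, so the Casimir operator equals $\mu^2$. This recovers the realisation of the principal and the complementary series on the Cauchy surface found in [BJM].

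### 4.4 Finite speed of light and the Haag–Kastler axioms

*Proof of iv.)* Write $V_0(c)=V_0(c1_I)+V_0(c1_{S^1\setminus I})$. Then $e^{isV_0(c)}$ is the product of a unitary in $\mathcal R(I)$ and a unitary in $\mathcal R(I)'$. Conjugation by it therefore preserves $\mathcal R(I)$, for every $I$. By Lemma 2.2, conjugation by $e^{isL_\circ}$ maps $\mathcal R(I)$ into $\mathcal R(I(s))$. By i.), Trotter's formula applies:

$$e^{itL}=\operatorname*{s-lim}_{n\to\infty}\big(e^{itL_\circ/n}e^{itV_0(c)/n}\big)^n .$$

Together with (1.3), it gives (4.2) for $g=\Lambda(t)$. The general case follows from (1.2).

If $g'\mathcal O_{I'}\subset g\mathcal O_I$, then $\operatorname{sh}(g^{-1}g'I')\subset I$. So (4.2) yields

$$U(g')\mathcal R(I')U(g')^*\subset U(g)\mathcal R(I)U(g)^* .$$

This proves that $\mathscr A$ is well defined and isotonous. Covariance holds by definition. If the two regions are space-like separated, then $\operatorname{sh}(g^{-1}g'I')$ is disjoint from $I$, and the algebras commute.

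Finally, any neighbourhood of $gI$ contains double cones $g\mathcal O_{I'}$ whose bases $I'\subset I$ cover $I$. Their algebras generate $U(g)\mathcal R(I)U(g)^*$, which is $\mathcal B(\mathcal H)$ for $I=S^1$. This is the time-slice axiom. $\square$

### 4.5 The modular objects

*Proof of v.)* Set $\sigma_t(A)\doteq e^{itL}Ae^{-itL}$ and $\mathcal M\doteq\bigvee_t\sigma_t(\mathcal U(I_+))$. Since $I_+(t)=I_+$, part iv.) gives $\mathcal M\subset\mathcal R(I_+)$. Hence

$$J\mathcal MJ\subset\mathcal R(I_-)\subset\mathcal R(I_+)'\subset\mathcal M'. \tag{4.7}$$

For $A\in\mathcal U(I_+)$, the function $R_1(\theta)A$ is $\Sigma_+$-measurable for $0\le\theta\le\pi$. Moreover, $R_1(\pi)A=JA^*J$ as a multiplication operator. So (4.1) gives

$$e^{-\pi L}A\Omega=JA^*J\,\Omega. \tag{4.8}$$

By (4.4), the anti-linear operator $J$ commutes with $e^{itL}$. Hence (4.8) also holds for the averages

$$\int e^{-n(t-s)^2}\sigma_t(A)\,dt,\qquad A\in\mathcal U(I_+),\quad n\in\mathbb N,\quad s\in\mathbb R .$$

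Let $\mathcal N$ be the $*$-algebra they generate. It is $\sigma$-invariant and weakly dense in $\mathcal M$. Its elements are entire for $\sigma$, with $\sigma_{i\pi}(A)\in\mathcal M$ and $\sigma_{i\pi}(A)\Omega=e^{-\pi L}A\Omega$.

*The relation (4.8) is multiplicative.* If it holds for $A,B\in\mathcal N$, then by (4.7)

$$\sigma_{i\pi}(AB)\Omega=\sigma_{i\pi}(A)\,JB^*J\,\Omega=JB^*J\,\sigma_{i\pi}(A)\Omega=J(AB)^*J\,\Omega .$$

So it holds on all of $\mathcal N$.

*Cyclicity.* For $A\in\mathcal M$ and $B\in\mathcal N$ we have $A\,JB^*J\,\Omega=A\sigma_{i\pi}(B)\Omega\in\mathcal M\Omega$. The closure of $\mathcal M\Omega$ therefore contains $\mathcal U(I_+)\mathcal U(I_-)\Omega$. This set is total, by (2.2) and because $\Omega>0$. Thus $\Omega$ is cyclic for $\mathcal M$. As $J\Omega=\Omega$, it is also cyclic for $J\mathcal MJ\subset\mathcal M'$, and hence separating for $\mathcal M$.

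*The Tomita operator.* By Kaplansky's density theorem, $\mathcal N\Omega$ is a core for the Tomita operator $S$ of $(\mathcal M,\Omega)$. It is also a core for $e^{-\pi L}$, being a dense subspace of $\mathcal H$ that lies in its domain and is invariant under $e^{itL}$. So (4.8) says that

$$S=Je^{-\pi L},$$

and this is the polar decomposition of $S$.

Tomita's theorem now gives $J\mathcal MJ=\mathcal M'$. All inclusions in (4.7) are therefore equalities. In particular, $\mathcal M=\mathcal R(I_+)$ and $\mathcal R(I_+)'=\mathcal R(I_-)$. $\square$

### 4.6 Uniqueness of the vacuum state

**Lemma 4.5** (Reeh–Schlieder property). *The vector $\Omega$ is cyclic for $\mathcal R(I)$, for every non-empty open interval $I$.*

*Proof.* We may assume $|I|<\pi$. Let $\mathcal K$ be the closure of $\mathcal R(I)\Omega$. Choose $\alpha$ with $I\subset I_\alpha$, and set $L^{(\alpha)}\doteq U_\alpha LU_\alpha^*$.

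Let $A\in\mathcal R(I')$ with $\overline{I'}\subset I$. By (4.2), $e^{itL^{(\alpha)}}A\Omega\in\mathcal K$ for small $|t|$. By v.), this curve is the boundary value of a function holomorphic in $0<\operatorname{Im}t<\pi$. So it stays in $\mathcal K$ for all $t$.

The vectors $A\Omega$ of this kind are dense in $\mathcal K$. Hence $\mathcal K$ is invariant under $e^{itL^{(\alpha)}}$ for an interval of angles $\alpha$. These boosts generate $SO_0(1,2)$. So $\mathcal K$ is invariant under the rotations, and therefore under all rotated copies of $\mathcal R(I)$. These copies generate $\mathcal B(\mathcal H)$, and $\mathcal K=\mathcal H$. $\square$

*Proof of vi.)* By (2.2) and v.), $\mathcal R(I_+)$ is a factor. A normal state with the KMS property therefore agrees with $\langle\Omega,\cdot\,\Omega\rangle$ on $\mathcal R(I_+)$.

If the state is also rotation invariant, its density matrix can be diagonalised together with the rotations. Let $\Psi$ be a joint unit eigenvector with eigenvalue $\lambda>0$ and $U_\alpha\Psi=e^{ik\alpha}\Psi$. Then $\lambda\|A\Psi\|^2\le\|A\Omega\|^2$ for $A\in\mathcal R(I_+)$. So $A\Omega\mapsto A\Psi$ defines an operator $B\in\mathcal R(I_+)'$ with $B\Omega=\Psi$.

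For $|\alpha|<\pi$, the operator $U_\alpha BU_\alpha^*-e^{ik\alpha}B$ annihilates $\Omega$ and commutes with $\mathcal R(I_+\cap I_\alpha)$. By Lemma 4.5 it vanishes. Thus $B$ commutes with $\mathcal R(I_\alpha)$ for all $|\alpha|<\pi$, and is a scalar. So $\Psi$ is a multiple of $\Omega$. $\square$

### 4.7 The equation of motion

*Proof of vii.)* Let $G\in\mathcal F$, and let $f\in C_c^\infty(S_+)$ be real. The shift $\Phi\mapsto\Phi+sf$ leaves $\Theta G$ unchanged. It turns $V(S^2)$ into a polynomial in $s$ with linear coefficient ${:}\mathscr P'(\Phi){:}(f)$. By the Cameron–Martin formula and (3.3), the shifted exponential $e^{-V(S^2)}$ is bounded in every $L^p$, $p<\infty$, for $|s|\le1$. We may therefore differentiate that formula at $s=0$, and obtain

$$\big(G,\ \Phi((-\Delta+\mu^2)f)+{:}\mathscr P'(\Phi){:}(f)\big)=0 .$$

As $T\mathcal F$ is dense, $T$ annihilates the second entry.

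Choose $f(R_1(\theta)x(\psi))=k(\theta)\,c\,h(\psi)$, where $0\le k\in C_c^\infty((0,\pi))$ and $k\neq0$. By (2.1),

$$c\,(-\Delta+\mu^2)f=-k''h+k\,\ell^2h,\qquad\ell^2h=(-\partial_\psi c\,\partial_\psi+\mu^2c)(ch)\in C_c^\infty(I_+).$$

Set $\eta\doteq\big(\varphi(\ell^2h)+{:}\mathscr P'(\varphi){:}(c^2h)\big)\Omega$. Foliate $S_+$ by the half-circles $R_1(\theta)I_+$ and use (4.1). This gives

$$\int_0^\pi\big(-k''(\theta)\,e^{-\theta L}\varphi(h)\Omega+k(\theta)\,e^{-\theta L}\eta\big)\,d\theta=0 .$$

Apply $\Pi_N=1_{[-N,N]}(L)$ and integrate by parts. The operator $\int k(\theta)e^{-\theta L}\,d\theta$ is invertible on the range of $\Pi_N$. So $L^2\Pi_N\varphi(h)\Omega=\Pi_N\eta$ for all $N$, that is,

$$\varphi(h)\Omega\in\mathscr D(L^2),\qquad L^2\varphi(h)\Omega=\eta .$$

The fields in vii.) are affiliated with $\mathcal R(I_+)$ and have $\Omega$ in their domains. For $B\in\mathcal R(I_-)$ it follows that $\Phi_{\rm int}(t,h)B\Omega=Be^{itL}\varphi(h)\Omega$, and similarly for the Wick polynomial. Hence

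$$\partial_t^2\,\Phi_{\rm int}(t,h)B\Omega=-\Big(\Phi_{\rm int}(t,\ell^2h)+{:}\mathscr P'(\Phi_{\rm int}){:}(t,c^2h)\Big)B\Omega .$$

The transpose of $\ell^2$ is $-(c\partial_\psi)^2+\mu^2c^2$, and in the wedge $\square_{dS}=c^{-2}(\partial_t^2-(c\partial_\psi)^2)$. So this is the asserted equation, tested against $c^2h$. $\square$
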